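# Shaping reaction-diffusion waves with a single actuator: stability for all times and the sharp amplitude bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which moving shapes a weak control can impose on a stable front or pulse of a reaction-diffusion system, in any spatial dimension and with any number of actuators. A slowly varying hypersurface with normal velocity $c_n$ and curvature $\kappa$ can be tracked with amplitude $\epsilon$ if $|c-c_n-\alpha\kappa|$ stays below $\epsilon$ times the $L^1$ norm of the actuators' response function. An explicit open-loop signal does this stably for all times, and feedback cannot exceed the bound. If neither kinetics nor wave profile are known, a cosine grating acting through one actuator still traps the wave within one wavelength of the target. These results follow from a comparison principle for the perturbed eikonal equation, which we prove for the full system, uniformly in time.

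## I. Introduction

Seen from a distance, a front or pulse in a reaction-diffusion (RD) system is a moving surface. Its inner structure is that of a planar wave $U$ with velocity $c$, and its normal velocity obeys the eikonal equation $c_n=c-\alpha\kappa$ [1,2]. A weak perturbation adds to this law its projection onto the response function of the wave.

Fronts have been dragged by moving heterogeneities [3], and patterns have been locked to traveling periodic forcing [4]. Löber and Engel inverted the equation of motion to prescribe the position of a wave [5]. Löber, Martens and Engel extended this idea to shapes in two dimensions [6]. With $\rho$ the signed distance from the target and $\mathcal G$ the coupling matrix, their signal is

$$\epsilon f=(c-c_n-\alpha\kappa)\,\mathcal G^{-1}U'(\rho),\tag{1}$$

or a variant with the diffusion matrix in place of $\alpha$. The kinetics are not needed, but one needs the profile of every species and one actuator per species. With fewer actuators, part of the kinetics must be known. The derivation is formal, and a proof of stability is left open. Stability has been analyzed for the reduced one-dimensional equation of motion [7]. Later work treats optimal controls and localized spots [8].

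Among rigorous results, Bressan, Chiri and Salehi relate the control of a scalar equation to the control of moving sets [9]. De Rijk and van Winden prove that planar waves of uncontrolled systems are stable under small bounded perturbations, and justify the nonlinear phase diffusion equation in that setting [10]. We know of no earlier theorem on the controlled shape of a wave in a general system.

In this article we solve the shaping problem in the weak-control scaling of Ref. [6]. Section II states a comparison principle that is valid for all times. Section III gives the sharp amplitude bound and a signal that attains it. Section IV gives a signal that needs no model, and Sec. V examines the stability of Eq. (1). We conclude in Sec. VI. The longer proofs are in the appendices.

## II. Equation of motion for weakly forced waves

We consider $n$ species in $\mathbb R^d$, $d\ge2$,

$$\partial_tu=D\Delta u+R(u)+\epsilon\,[\mathcal G(u)f(r,t)+q(u,r,t)].\tag{2}$$

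Here $D$ is diagonal with positive entries, and $R$ and $\mathcal G$ are smooth. The signal $f$ has $p\ge1$ components, and $q$ is an unknown disturbance. We measure $f$ and $q$ by their largest component.

Let $U$ be a nonconstant solution of $DU''+cU'+R(U)=0$ with limits $U_\pm$ at $\pm\infty$, possibly equal. Put $\mathcal L=D\partial_\xi^2+c\partial_\xi+R'(U)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mathbb R)$. We assume the usual spectral stability [10].

**(H1)** Zero is an algebraically simple eigenvalue of $\mathcal L$. The rest of the spectrum lies in the left half-plane, at a positive distance from the imaginary axis.

The response function $W$ is defined by $\mathcal L^\dagger W=0$ and $\langle W,U'\rangle=1$.

**(H2)** For real $k\ne0$, the spectrum of $\mathcal L-k^2D$ lies in the open left half-plane. Moreover, $\alpha=\langle W,DU'\rangle>0$.

For equal diffusion coefficients, (H2) follows from (H1). By (H1), the matrices $R'(U_\pm)-k^2D$ are stable for all real $k$, and $U'$, $W$ and their derivatives decay exponentially [11]. Since $\mathcal L(\xi U')=2DU''+cU'$, we have Kuramoto's identity $\langle W,DU''\rangle=-c/2$ [1].

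The response to the actuators is

$$Z=\mathcal G(U)^TW,\qquad \|Z\|_1=\sum_j\int|Z_j|\,d\xi .$$

We assume only that $Z\not\equiv0$.

A *protocol* is a continuous family of hypersurfaces $\Gamma_t$, $0\le t\le t_{\rm end}\le\infty$, each bounding an open set. Let $\rho(r,t)$ be the signed distance, positive ahead of the wave, and let $\nu=\nabla\rho$. On $\Gamma_t$ we have $c_n=-\partial_t\rho$ and $\kappa=\Delta\rho$. The scaled mismatch

$$m=(c+\partial_t\rho-\alpha\Delta\rho)/\epsilon$$

therefore equals $(c-c_n-\alpha\kappa)/\epsilon$ on $\Gamma_t$.

We say that $u$ is *$\eta$-close with offset $a$* if

$$|u(r,t)-U(\rho(r,t)-a(s,t))|\le\eta$$

for all $r$ and every point $s\in\Gamma_t$ nearest to $r$.

Fix $K\ge1$. A problem is *admissible* if the following three conditions hold.

1. In the tube $|\rho|\le1/(K\epsilon)$, the function $\rho$ is smooth and
$$|\nabla^2\rho|+|\partial_t\rho+c|\le K\epsilon,\quad |\nabla^3\rho|+|\nabla\partial_t\rho|\le K\epsilon^{3/2},\quad |(\partial_t+c\nu\cdot\nabla)m|\le K\epsilon.\tag{3}$$
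2. The functions $f$ and $q$, and their Lipschitz constants, are bounded by $K$.
3. The initial state is continuous and $K\epsilon$-close with an offset $a_0$. Extended as a constant along normals, $a_0$ satisfies $|\nabla^ja_0|\le K\epsilon^{j/2}$ in the tube for $0\le j\le3$.

Equation (3) is the scaling of Ref. [6]. It includes the graphs $r_1=ct+\Phi(\epsilon^{1/2}y,\epsilon t)$ for smooth $\Phi$ with bounded derivatives. It also includes closed surfaces of size $1/\epsilon$ and any smooth shape, moving with normal velocity $c+O(\epsilon)$, for as long as they keep such a tube.

For $s\in\Gamma_t$ define

$$F(s,t;x)=m(s,t)-\int Z(\xi-x)\cdot f(s+\xi\nu,t)\,d\xi .\tag{4}$$

Let $x(r,t)$ be constant along normals in the layer $|\rho|\le1$, and let $s$ be the foot point of $r$. To order $\epsilon$, the perturbed eikonal equation proposed in Ref. [6], written for the surface $\rho=x$, is $\mathcal E[x]=0$, where

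$$\mathcal E[x]=\frac1\epsilon\Big(\partial_tx-\alpha\Delta x-\frac c2|\nabla x|^2\Big)-F(s,t;x).\tag{5}$$

Two such functions $x_-\le x_+$ are *barriers with margin* $\gamma>0$ if

$$\pm\mathcal E[x_\pm]\ge\gamma,\quad |x_\pm|\le K,\quad|\nabla x_\pm|\le K\epsilon^{1/2},\quad|\nabla^2x_\pm|+|\partial_tx_\pm|\le K\epsilon .$$

**Theorem 1.** *For all $K,\gamma,\eta>0$ there is $\epsilon_0>0$ with the following property. Take an admissible problem with $\epsilon<\epsilon_0$ and $|q|\le\gamma/(2\|W\|_1)$. Take barriers with margin $\gamma$ such that $x_-\le a_0\le x_+$ at $t=0$. Then the solution of Eq. (2) exists up to $t_{\rm end}$, and at all times it is $\eta$-close with an offset satisfying $x_-\le a\le x_+$.*

The proof is in Appendix C. The number $\epsilon_0$ does not depend on $t_{\rm end}$, and Eq. (2) need not have a maximum principle.

Theorem 1 justifies the equation of motion. Suppose that $x$ solves $\mathcal E[x]=0$ with initial value $a_0$ and obeys the bounds imposed on barriers. Since $|\partial_xF|\le K\|Z'\|_1$, the functions $x\pm\gamma e^{A\epsilon t}$ with $A=K\|Z'\|_1+1$ are barriers on bounded intervals of $\epsilon t$. For $q=0$, the true offset therefore converges to $x$ as $\epsilon\to0$.

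## III. Shaping a wave with the smallest amplitude

We now restrict the signal to $|f|\le1$, so that $\epsilon$ is the available amplitude.

**Theorem 2.** *(a) Let $0<\mu<\|Z\|_1$. There are $h_0,h_1\in C_c^\infty(\mathbb R;\mathbb R^p)$ and $b,\lambda>0$ with the following property. For all $K,\eta>0$ there are $\epsilon_0,q_0>0$ such that, whenever $\epsilon<\epsilon_0$, $|q|\le q_0$, $|m|\le\mu$ on $\Gamma_t$ and $\|a_0\|_\infty\le b$, the open-loop signal*

$$f=m\,h_1(\rho)+h_0(\rho)\tag{6}$$

*satisfies $|f|\le1$ and gives, for otherwise admissible data and all $t\le t_{\rm end}$,*

$$\|u(\cdot,t)-U(\rho(\cdot,t))\|_\infty\le\eta+\|U'\|_\infty\|a_0\|_\infty e^{-\lambda\epsilon t}.\tag{7}$$

*(b) For all $K,\gamma>0$ there are $\eta,\epsilon_0>0$ with the following property. Let $\epsilon<\epsilon_0$ and $q=0$, and suppose that $|m|\ge\|Z\|_1+\gamma$ at one point of $\Gamma_{t_0}$, where $\epsilon t_0\ge\gamma$. Then no admissible signal with $|f|\le1$ keeps $\|u-U(\rho)\|_\infty\le\eta$ on $[0,t_0]$.*

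Part (b) makes no assumption on how the signal is generated, so it covers feedback. Up to the borderline case, a protocol can thus be realized exactly when

$$|c-c_n-\alpha\kappa|<\epsilon\,\|Z\|_1 .\tag{8}$$

*Proof of (a).* The functions $Z$ and $Z'$ are linearly independent, because $Z\not\equiv0$ decays at both ends. The function $h=\operatorname{sign}(Z)/\|Z\|_1$, with componentwise sign, satisfies $\langle Z,h\rangle=1$. It also satisfies $\langle Z',h\rangle=0$, because $\int|Z_j|'\,d\xi=0$.

Approximate $h$ almost everywhere by test functions with the same bound, and correct the two pairings with small multiples of a fixed dual pair of test functions. This gives $h_1$ with

$$\langle Z,h_1\rangle=1,\qquad\langle Z',h_1\rangle=0,\qquad\mu\|h_1\|_\infty<1 .$$

Next choose $h_0$ with $\langle Z,h_0\rangle=0$ and $\langle Z',h_0\rangle=-2\lambda<0$, so small that $\mu\|h_1\|_\infty+\|h_0\|_\infty<1$. Since $|\nabla m|=O(\epsilon^{1/2})$, we have $|f|\le1$ for small $\epsilon$. Expanding Eq. (4) gives

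$$F=-2\lambda x+O(x^2)+o(1),$$

where $o(1)$ refers to $\epsilon\to0$.

Choose $b$ so that the quadratic term is at most $\lambda|x|$ for $|x|\le2b$. For $0<\eta'\le b$, the functions

$$x_\pm=\pm\big(\eta'+\|a_0\|_\infty e^{-\lambda\epsilon t}\big)\tag{9}$$

satisfy $\pm\mathcal E[x_\pm]\ge\lambda\eta'-o(1)$. Theorem 1, with $K$ enlarged if necessary and $\eta'$ small, gives Eq. (7). ∎

Part (b) is proved in Appendix C. Signals shaped like the sign of the response function are known from the optimal entrainment of oscillators [12]. Here $h_1$ supplies the velocity, and the small term $h_0$ supplies the restoring force.

One actuator is enough. In the FitzHugh-Nagumo model of Ref. [6], both off-diagonal entries of $R'$ are nonzero constants. If one component of $W$ vanished identically, $\mathcal L^\dagger W=0$ would force the other to vanish. Hence either species alone can be used to shape a pulse that satisfies (H1) and (H2).

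The signal (1) never needs less amplitude than Eq. (8), since

$$1=\langle Z,\mathcal G^{-1}U'\rangle\le\|Z\|_1\|\mathcal G^{-1}U'\|_\infty .$$

As an example, take the Schlögl model $R=-u(u-\vartheta)(u-1)$ with $0<\vartheta<1$ and $D=\mathcal G=1$. Then $U'=-U(1-U)/\sqrt2$ and $W\propto[(1-U)/U]^{1-2\vartheta}U'$. Substituting $U$ as the integration variable gives

$$\|Z\|_1=\sqrt2\,\frac{B(2\vartheta,2-2\vartheta)}{B(1+2\vartheta,3-2\vartheta)}=\frac{3}{\sqrt2\,\vartheta(1-\vartheta)},$$

where $B$ is the beta function. Since $\|U'\|_\infty=1/(4\sqrt2)$, the amplitude of Eq. (1) exceeds the optimum by the factor $3/[8\vartheta(1-\vartheta)]\ge3/2$.

## IV. Shaping a wave without a model

The signal (6) uses $Z$, $c$ and $\alpha$. At the price of a larger amplitude, none of them needs to enter the signal. Let $p=1$ and $\hat Z(k)=\int Ze^{ik\xi}d\xi$. This function is analytic in a strip and not identically zero, so its real zeros are isolated.

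**Theorem 3.** *Let $k>0$ and $\hat Z(k)\neq0$, and let $A|\hat Z(k)|>\mu$. For all $K,\eta>0$ there are $\epsilon_0,q_0>0$ such that, whenever $\epsilon<\epsilon_0$, $|q|\le q_0$ and $|m|\le\mu$ on $\Gamma_t$, the signal*

$$f=A\cos(k\rho)\tag{10}$$

*keeps the solution of an otherwise admissible problem $\eta$-close for all $t\le t_{\rm end}$, with*

$$\inf a_0-2\pi/k\le a\le\sup a_0+2\pi/k .$$

*Proof.* The signal is Lipschitz because $\rho$ is. Equation (4) becomes

$$F=m-A|\hat Z(k)|\cos\big(kx+\arg\hat Z(k)\big)+o(1).$$

Let $x_+$ be the first maximum of this cosine above $\sup a_0$, and $x_-$ the last minimum below $\inf a_0$. These constants satisfy $\pm\mathcal E[x_\pm]\ge A|\hat Z(k)|-\mu-o(1)$, so Theorem 1 applies. ∎

For $a_0=0$ we obtain $\|u-U(\rho)\|_\infty\le\eta+2\pi\|U'\|_\infty/k$ at all times. Thus any tolerance can be met by one actuator, with an amplitude proportional to the mismatch. The system determines only how large $A$ must be and which isolated wave numbers fail.

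## V. Stability of Goldstone-mode control

Let $\mathcal G$ be constant and invertible, and let $q=0$. Apply the signal (1), cut off far from $\Gamma_t$. Then

$$F=-m\langle W,U''\rangle\,x+O(x^2)+o(1).$$

If $m\langle W,U''\rangle\ge2\lambda>0$ everywhere, the barriers (9) apply, and Eq. (7) holds for the full system.

If instead $m\langle W,U''\rangle\le-2\lambda$ everywhere, then $F\ge\lambda x-o(1)$ on a fixed interval $[0,b]$. Take any constant $a_0\in(0,b)$. For large $A$ and small $\epsilon$, the functions $x_-=a_0e^{\lambda\epsilon t/2}$ and $x_+=a_0e^{A\epsilon t}$ are barriers until $x_-$ reaches $b$. However small $a_0$ is, it is therefore amplified to size $b$ once $\epsilon$ is small enough.

For $D=D_0\mathbb 1$ we have $\langle W,U''\rangle=-c/(2D_0)$. For $c>0$, the target is thus attracting when the control speeds the wave up, and repelling when it slows the wave down. This extends the reduced one-dimensional finding of Ref. [7] to curved waves of the full system. The signals (6) and (10) work for either sign of $m$.

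## VI. Conclusions

We have shown that Eq. (8) characterizes the shapes that a weak control can impose on a stable wave. The whole range is reached by open-loop signals, with a single actuator if necessary, in every dimension and for all times. The control is stable against errors in the initial position, small errors in the initial profile, and persistent disturbances.

The results concern weak control, where $c_n-c$ and $\kappa$ are of order $\epsilon$. They do not cover the strong signals used in the simulations of Ref. [6], which stop a wave altogether. The threshold $\epsilon_0$ comes from a compactness argument and is not explicit. Attraction is proved down to an arbitrary fixed tolerance $\eta$, and equality in Eq. (8) is left open.

## Appendix A: Rigidity of the planar wave

We write $r=(\xi,y)$ and call a solution *ancient* if it is defined for all $t\le0$.

**Lemma 1.** *(i) Every bounded ancient solution of $\partial_tz=(\mathcal L+D\Delta_y)z$ is a constant multiple of $U'$.*

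*(ii) Every bounded ancient solution of $\partial_tz=D\Delta z+R'(U_\pm)z$ vanishes. An ancient solution of the uncontrolled RD system that stays uniformly close enough to $U_\pm$ equals $U_\pm$.*

*Proof.* (i) Let $\zeta$ solve the adjoint equation with Schwartz initial data. The Duhamel series bounds its kernel by $Ce^{Ct}$ times a drifting Gaussian. Hence $\|(1+|r|)^j\zeta(t)\|_{L^1}\le C_je^{Ct}$, with $C$ independent of $j$.

Suppose that $\|\zeta(t)\|_{L^2}\le Ce^{-\lambda t}$. Splitting space at $|r|=e^{\lambda t/d}$ and taking $j$ large gives $\|\zeta(t)\|_{L^1}\to0$. Therefore

$$\int z(0)\cdot\zeta(0)\,dr=\lim_{t\to\infty}\int z(-t)\cdot\zeta(t)\,dr=0 .$$

Take $\zeta(0)=\psi(\xi)\varphi(y)$ with $\psi\in C_c^\infty$ and $\hat\varphi\in C_c^\infty(\mathbb R^{d-1}\setminus\{0\})$. The operators $\mathcal L-k^2D$ are sectorial and depend continuously on $k$. So (H2) and Plancherel's theorem give the required $L^2$ decay. The bounded function $\langle\psi,z(\cdot,y,0)\rangle$ thus has Fourier support in $\{0\}$ and is constant. The same holds at every time, so $z$ is independent of $y$.

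Repeat the argument in one dimension with $\langle\psi,U'\rangle=0$, using (H1). It gives $z=b(t)U'$, and the equation gives $\dot b=0$.

(ii) For $t\ge1$, the multiplier $\exp[t(R'(U_\pm)-|k|^2D)]$ and its $k$-derivatives are $O(e^{-\lambda t(1+|k|^2)})$. The semigroup therefore decays exponentially on $L^\infty$, which proves the linear claim. In the nonlinear case, Duhamel's formula from $t=-\infty$ gives $\sup|u-U_\pm|\le C\sup|u-U_\pm|^2$. ∎

Put $\omega=\operatorname{sech}(\beta\xi)$ and $\|w\|_\omega=\|\omega w\|_{L^2}$. We take $\beta>0$ so small that $|W|+|W'|+|W''|\le C\omega^2$ and the next lemma holds.

**Lemma 2.** *If $w\in C_b^2$, $\langle W,w\rangle=0$ and $b\in\mathbb R$, then*

$$|b|+\|w\|_\omega\le C\|\mathcal Lw-bU'\|_\omega .\tag{A1}$$

*A solution of the profile equation that is uniformly close enough to a translate of $U$ is itself a translate of $U$.*

*Proof.* By (H1), the map $(w,b)\mapsto(\mathcal Lw-bU',\langle W,w\rangle)$ is an isomorphism from $H^2\times\mathbb R$ to $L^2\times\mathbb R$. Conjugation by $\omega$ changes it by an operator whose norm tends to zero with $\beta$. This proves Eq. (A1).

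For the second claim, shift the solution so that it equals $U+w$ with $\langle W,w\rangle=0$ and $w$ uniformly small. Then $|\mathcal Lw|\le C|w|^2$, and Eq. (A1) gives $w=0$. ∎

## Appendix B: Derivation of the equation of motion

We consider sequences of admissible problems with fixed $K$ and $\epsilon\to0$. We omit the index and pass to subsequences as needed. "Parabolic regularity" means the interior $W^{2,1}_p$ and Schauder estimates [13], applied to each component.

Obtaining large-scale regularity by compactness goes back to Avellaneda and Lin [14]. Alfaro and Matano used blow-up limits to identify interface profiles by means of a scalar Liouville theorem [15].

**Preparation.** We cut off the nonlinearities outside a large ball, so that solutions are global. The final estimates show that the cutoff is never reached.

Put $\tau_0=1/[4K(1+|c|)]$. For $-\tau_0/\epsilon\le t<0$, extend the protocol by the parallel surfaces $\rho(r,0)=ct$. The first two bounds of Eq. (3) persist in a tube of half the width. For $t\le2$ let

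$$u^0=U(\rho(r,0)-ct-a_0(r)),$$

cut off smoothly to $U_\pm$ where the argument exceeds $\epsilon^{-3/4}$ in modulus. Up to exponentially small terms, its residual in the uncontrolled system is $-D[\Delta(\rho-a_0)U'+|\nabla a_0|^2U'']$. This residual and its Lipschitz constant are $O(\epsilon)$.

By Gronwall's inequality, $u-u^0=O(\epsilon)$ on $[0,2]$. By parabolic regularity, the same bound holds for the derivatives $\partial_t$, $\nabla$ and $\nabla^2$ of this difference on $[1,2]$. Replace $u$ by $u^0+\chi(t)(u-u^0)$, where $\chi$ rises smoothly from $0$ to $1$ on $[1,2]$. This changes $u$ by $O(\epsilon)$ and only for $t<2$. The new function is defined for $t\ge-\tau_0/\epsilon$ and solves

$$\partial_tu=D\Delta u+R(u)+E,\qquad|E|+\operatorname{Lip}E\le C\epsilon,\tag{B1}$$

with $E=\epsilon(\mathcal Gf+q)$ for $t\ge2$. As long as $u$ is bounded, $\partial_tu$, $\nabla u$ and $\nabla^2u$ are bounded and uniformly continuous.

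We measure the slope of the wave relative to the protocol by

$$\mathcal Tu=\big(\nabla u-\nu\,(\nu\cdot\nabla u),\ \partial_tu+c\,\nu\cdot\nabla u\big),\qquad S(t_*)=\sup_{r,\,t\le t_*}(1-\epsilon^{2/3}|\rho|)_+|\mathcal Tu| .$$

By construction, $S(2)=O(\epsilon^{1/2})$.

Given a *center* $s_0\in\Gamma_{t_0}$ with normal $\nu_0$ and $0\le t_0\le t_*$, we use the flat comoving coordinates

$$r=s_0+(\xi+c\tau)\nu_0+y,\qquad t=t_0+\tau,\qquad y\perp\nu_0,\quad\tau\le0 .$$

Let $\Phi(y,\tau)$ be the value of $-\rho$ at $\xi=0$, and let $s(y,\tau)\in\Gamma_t$ be the foot point of $(0,y,\tau)$.

**Proposition.** *There are $\eta_0,C_0,M_0>0$ with the following property. Suppose that, for $t\le t_*$, the function $u$ is $\eta$-close with offset $|a|\le K$, where $\eta\le\eta_0$. Suppose also that $S(t_*)\le\epsilon^{1/4}$. Then:*

*(i) $u$ is $o(1)$-close with an offset $\bar a$ satisfying $|\bar a-a|\le C_0\eta+o(1)$.*

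*(ii) $S(t_*)=O(\epsilon^{1/2})$.*

*(iii) Take any centers and put $Y=\epsilon^{1/2}y$, $T=\epsilon\tau$. On the cylinder $|Y|\le M_0$, $-M_0\le T\le0$, we have $|\Phi|\le1$. There $\Phi$ and $\bar a(s,t)$ converge uniformly to functions $\Psi$ and $X$, which are continuous together with their $Y$-gradients. In the sense of distributions,*

$$\partial_TX-\alpha\Delta X-c\nabla\Psi\cdot\nabla X-\frac c2|\nabla X|^2=H .\tag{B2}$$

*Here $H$ is the weak-$*$ limit of bounded functions $H_\epsilon$ which, for $t\ge2$, satisfy*

$$|H_\epsilon-F(s,t;\bar a)|\le\|W\|_1\sup|q|+o(1).$$

*Proof.* **Step 1: local limits.** For $t\le0$, claim (i) holds by construction. Translate $u$ to any sequence of points with $0\le t\le t_*$. By parabolic regularity, it converges locally to an ancient solution of the uncontrolled system.

If $|\rho|\to\infty$ at these points, the limit is within $\eta$ of $U_+$ or $U_-$. By Lemma 1(ii), it equals that state.

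If $\rho$ stays bounded, use the foot points as centers. Since $S\to0$, the limit depends only on $\xi$. It is within $\eta$ of a translate of $U$, so it is a translate by Lemma 2.

Now suppose that $u$ stayed a fixed distance away from every profile $U(\rho-\bar a)$ along some sequence of normals. Take the translate obtained at their foot points. The points where $u$ deviates from it would contradict one of the two cases above. Hence $u$ is $o(1)$-close. Finally, $\|U(\cdot-a)-U(\cdot-\bar a)\|_\infty\le2\eta$ implies $|a-\bar a|\le C_0\eta$ for small $\eta$. This proves (i).

**Step 2: geometry.** In Steps 2–5, $\delta$ is any scale with $\epsilon^{1/2}\le\delta\le\epsilon^{1/4}$ and $S(t_*)\le C\delta$. We work on

$$Q_M=\{|y|\le M/\delta,\ -M/\delta^2\le\tau\le0\},$$

where $M$ is fixed and $2M\epsilon\le\tau_0\delta^2$. Constants may depend on $M$, and the estimates of this step also hold on $Q_{2M}$. Put $\Lambda=\epsilon^{-1/8}$, so that $\Lambda\delta\to0$.

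Since $\nabla^2\rho\,\nu=0$, we have

$$\partial_\tau\nu=\nabla\partial_t\rho+c\nabla^2\rho\,(\nu_0-\nu),\qquad\partial_\tau\rho=\partial_t\rho+c-\frac c2|\nu-\nu_0|^2 .$$

Apply Gronwall's inequality along $\xi=0$, $y=0$, and then use $|\nabla^2\rho|\le C\epsilon$. For $|\xi|\le\Lambda$ this gives

$$|\nu-\nu_0|+|\nabla\Phi|\le C\epsilon/\delta,\qquad|\Phi|\le C\epsilon/\delta^2,\qquad|\nabla^2\Phi|+|\partial_\tau\Phi|\le C\epsilon .\tag{B3}$$

In particular, the region stays inside the tube. Moreover, $|\nu-\nu_0|^2=|\nabla\Phi|^2+O(\epsilon^2)$ and $\partial_\xi^2\rho=O(\epsilon^2)$. Hence

$$\partial_\tau\Phi=\alpha\Delta\Phi+\frac c2|\nabla\Phi|^2-\epsilon m+O(\epsilon^2).\tag{B4}$$

Equation (B3) and the bound on $S$ give

$$|\nabla_yu|+|\partial_\tau u|\le C\delta\qquad(|\xi|\le\Lambda).\tag{B5}$$

For $|\xi|\le\Lambda$, the point $(\xi,y,\tau)$ lies within $O(\Lambda\delta)$ of $s+(\xi-\Phi)\nu$. By (i), $u=U(\xi-\Phi-\bar a)+o(1)$ there.

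The implicit function theorem now gives a bounded phase $\sigma(y,\tau)=\Phi+\bar a+o(1)$ such that

$$u=U_\sigma+w,\qquad\langle W_\sigma,w\rangle=0 .$$

The subscript denotes a shift by $\sigma$. We have $w=o(1)$ for $|\xi|\le\Lambda$. In all weighted integrals below, the range $|\xi|\ge\Lambda-1$ contributes less than any power of $\epsilon$.

**Step 3: the profile is slaved to the phase.** Let $\partial$ denote $\partial_\tau$ or some $\partial_{y_i}$. The function $z=\partial u/\delta$ is bounded by Eq. (B5) and solves

$$\partial_\tau z=D\Delta z+c\partial_\xi z+R'(u)z+\partial E/\delta,\qquad\partial E/\delta\to0 .$$

By parabolic regularity, $\nabla z$ is bounded for $|\xi|\le\Lambda-1$. Translated to any sequence of points of $Q_M$, the functions $z$ and $\nabla z$ converge locally uniformly. By Lemma 1(i), the limit of $z$ is a constant multiple of the shifted $U'$.

Dominated convergence therefore gives, uniformly on $Q_M$,

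$$\|\partial u-\langle W_\sigma,\partial u\rangle U_\sigma'\|_\omega+\|\nabla_y^2u\|_\omega=o(\delta).\tag{B6}$$

The same estimates hold pointwise for bounded $\xi$.

Put $b=\langle W_\sigma,\partial_\tau u\rangle$. Equation (B1) reads

$$\mathcal L_\sigma w-bU_\sigma'=(\partial_\tau u-bU_\sigma')-D\Delta_yu-E-N(w),\qquad|N(w)|\le C|w|^2 .$$

The norm $\|\cdot\|_\omega$ of the right-hand side is at most $o(\delta)+o(1)\|w\|_\omega$. Lemma 2 gives $|b|+\|w\|_\omega=o(\delta)$.

Differentiating the orthogonality condition gives

$$(1-\langle W_\sigma',w\rangle)\,\partial\sigma=-\langle W_\sigma,\partial u\rangle .$$

Use this identity, its $y$-derivative and Eq. (B6). With $\nabla$ now acting on $y$ only, we obtain

$$|\nabla\sigma|=O(\delta),\qquad|\partial_\tau\sigma|+|\nabla^2\sigma|+\|w\|_\omega+\|\nabla w\|_\omega+\|\nabla^2w\|_\omega=o(\delta).\tag{B7}$$

**Step 4: the phase equation.** Pair Eq. (B1) with $W_\sigma$. Kuramoto's identity and $\langle W_\sigma,\mathcal L_\sigma w\rangle=0$ give

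$$-\partial_\tau\sigma+\langle W_\sigma,\partial_\tau w\rangle=-\alpha\Delta\sigma-\frac c2|\nabla\sigma|^2+\langle W_\sigma,D\Delta w+N(w)+E\rangle .$$

By Eq. (B7), both $\langle W_\sigma,\partial_\tau w\rangle=\partial_\tau\sigma\langle W_\sigma',w\rangle$ and $\langle W_\sigma,N(w)\rangle$ are $o(\delta^2)$.

Put $P=\langle W_\sigma,Dw\rangle$. Then $P$, $\nabla P$ and $\nabla^2P$ are $o(\delta)$, and

$$\langle W_\sigma,D\Delta w\rangle-\Delta P=2\nabla\sigma\cdot\langle W_\sigma',D\nabla w\rangle+\Delta\sigma\langle W_\sigma',Dw\rangle-|\nabla\sigma|^2\langle W_\sigma'',Dw\rangle=o(\delta^2).$$

Consequently,

$$\partial_\tau\sigma=\alpha\Delta\sigma+\frac c2|\nabla\sigma|^2-\langle W_\sigma,E\rangle-\Delta P+o(\delta^2).\tag{B8}$$

**Step 5: compactness.** Let $\chi(\delta y,\delta^2\tau)$ be a smooth cutoff that equals one on $Q_{M/2}$ and vanishes near the parabolic boundary of $Q_M$. By Eqs. (B7) and (B8),

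$$(\partial_\tau-\alpha\Delta)(\chi\sigma)=O(\delta^2)-\Delta(\chi P).$$

Write $\chi\sigma=\sigma_1+\sigma_2$ as the sum of the heat potentials of these two sources.

In the variables $(Y,T)=(\delta y,\delta^2\tau)$, the source of $\sigma_1$ is bounded. Hence $\sigma_1$ and $\nabla_Y\sigma_1$ are uniformly Hölder continuous.

For $\sigma_2$, we let the Laplacian act on $\chi P$ at short times and on the heat kernel at long times. This gives

$$|\sigma_2|\le o(\delta)\int_0^{M/\delta^2}\min(1,t^{-1})\,dt\to0,\qquad|\nabla\sigma_2|\le o(\delta)\int_0^\infty\min(t^{-1/2},t^{-3/2})\,dt=o(\delta).$$

Thus $\sigma$ and $\nabla_Y\sigma$ converge uniformly on $Q_{M/2}$ to some $\Sigma$ and $\nabla\Sigma$. The term $\delta^{-2}\Delta_yP=\Delta_YP$ tends to zero as a distribution. Therefore

$$\partial_T\Sigma=\alpha\Delta\Sigma+\frac c2|\nabla\Sigma|^2-\lim\delta^{-2}\langle W_\sigma,E\rangle,\tag{B9}$$

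where the last limit is weak-$*$.

**Step 6: proof of (ii).** Suppose that $S(t_*)/\epsilon^{1/2}\to\infty$, and take $\delta=S(t_*)$. Choose points where $\varpi|\mathcal Tu|\ge\delta/2$, with $\varpi=1-\epsilon^{2/3}|\rho|$. These points have $t>2$.

Since $\mathcal Tu$ is bounded, $\varpi\ge\delta/C\gg\epsilon^{2/3}$. On bounded neighborhoods of the chosen points, the weight in $S$ is therefore $\varpi(1+o(1))$.

First let $|\rho|\to\infty$ at these points. In the flat comoving frame attached to their normals, $\varpi(\nabla_yu,\partial_\tau u)/\delta$ converges to a nonzero bounded ancient solution of the linearization about $U_\pm$. This contradicts Lemma 1(ii).

If instead $\rho$ stays bounded, use the foot points as centers. Every $M$ is now allowed, and Eq. (B3) gives $\Phi\to0$. A diagonal sequence yields a bounded ancient solution $\Sigma$ of Eq. (B9) with no forcing term.

The function $e^{c\Sigma/(2\alpha)}$, or $\Sigma$ itself if $c=0$, is a bounded ancient solution of the heat equation. It is therefore constant, and $\nabla\sigma=o(\delta)$ at the center. Step 3 then gives $\mathcal Tu=o(\delta)$ at the chosen points, which is again a contradiction.

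**Step 7: proof of (iii).** By (ii), we may take $\delta=\epsilon^{1/2}$ and $M=2M_0$ with $M_0$ small. By Eq. (B3), $\Phi$ and $\nabla_Y\Phi$ converge uniformly. Put $X=\Sigma-\Psi$ and subtract the limit of Eq. (B4) from Eq. (B9). This gives Eq. (B2) with

$$H_\epsilon=m-\epsilon^{-1}\langle W_\sigma,E\rangle .$$

For $t\ge2$, we may replace $\mathcal G(u)$ by $\mathcal G(U_\sigma)$ with error $o(1)$. Since $f$ is Lipschitz, we may also replace the $\xi$-line by the normal through $s$, as in Step 2. Hence $H_\epsilon=F(s,t;\bar a)-\langle W_\sigma,q\rangle+o(1)$. ∎

## Appendix C: Proofs of the comparison principle and the amplitude bound

**Proof of Theorem 1.** We may assume that $\eta\le\eta_0$ and $K\|Z'\|_1C_0\eta\le\gamma/8$. Extend the barriers to $t<0$ by keeping their value on each normal.

Let $t_*$ be the last time up to which both of the following hold:

- $u$ is $\eta$-close with an offset in $[x_-,x_+]$;
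- $S\le\epsilon^{1/4}$.

By the preparation in Appendix B, both hold up to $t=2$ for small $\epsilon$. Suppose that $t_*<t_{\rm end}$ along a sequence $\epsilon\to0$. The Proposition applies, and

$$\theta=\limsup_{\epsilon\to0}\ \sup_{s,\,t\le t_*}(\bar a-x_+)\le C_0\eta .$$

We claim that $\theta\le0$. Otherwise, choose centers at which $\bar a-x_+\to\theta>0$. The trace of $x_+$ on $\xi=0$ converges, together with its $Y$-gradient, to a function $X_+$. The difference $g=X-X_+$ satisfies $g\le\theta=g(0,0)$.

If $\epsilon t_0\to0$, continuity of $g$ and $a_0\le x_+$ give $g(0,0)\le0$, a contradiction. So a fixed backward neighborhood of $(Y,T)=(0,0)$ corresponds to times $t\ge2$.

Since $x_+$ is constant along normals, its trace satisfies

$$\partial_\tau x_+=\partial_tx_++c\nabla\Phi\cdot\nabla_yx_++o(\epsilon),\qquad\Delta_yx_+=\Delta x_++o(\epsilon),\qquad|\nabla_yx_+|^2=|\nabla x_+|^2+o(\epsilon).$$

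Subtract the barrier inequality from Eq. (B2), and use $|\partial_xF|\le K\|Z'\|_1$ and the bound on $q$. This gives

$$\partial_Tg-\alpha\Delta g-V\cdot\nabla g\le K\|Z'\|_1|g|-\gamma/2,$$

where $V=c\nabla\Psi+\frac c2\nabla(X+X_+)$ is bounded.

The gradient $\nabla g$ is continuous and vanishes at the origin. Hence $\partial_Tg-\alpha\Delta g\le-\gamma/4$ on a small backward cylinder. There the function

$$g+\frac\gamma8\Big(T-\frac{|Y|^2}{2\alpha(d-1)}\Big)$$

is a continuous subsolution of the heat equation. It equals $\theta$ at the origin and is strictly smaller on the parabolic boundary. This contradicts the maximum principle and proves the claim.

The lower barrier is treated in the same way. Thus $u$ is $o(1)$-close up to $t_*$ with an offset in $[x_-,x_+]$, and $S(t_*)=O(\epsilon^{1/2})$. By uniform continuity, the two conditions defining $t_*$ persist beyond $t_*$. This contradiction shows that $t_*=t_{\rm end}$ for small $\epsilon$. Halving $\eta$ accounts for the $O(\epsilon)$ modification of $u$ on $[0,2]$. ∎

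**Proof of Theorem 2(b).** Suppose that there are counterexamples with $\epsilon\to0$ and $\eta\to0$. Then $a_0\to0$, and $u$ is $o(1)$-close with offset zero for all $t\le t_0$.

By part (ii) of the Proposition, $S$ cannot reach $\epsilon^{1/4}$ for a first time. So the Proposition applies up to $t_0$. Choose as center the point where $|m|\ge\|Z\|_1+\gamma$. Then $X\equiv0$, and Eq. (B2) gives $H=0$.

By Eqs. (3) and (B3), $m$ varies by at most $CM$ on the cylinder $|Y|\le M$, $-M\le T\le0$. For small $M<\gamma$, the mismatch there has one sign and modulus at least $\|Z\|_1+\gamma/2$. Since $|f|\le1$, the integral in Eq. (4) has modulus at most $\|Z\|_1$. Hence $|H|\ge\gamma/2$ on this cylinder, a contradiction. ∎
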